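\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\title[Additivity near the separable boundary]{Additivity of the entanglement of formation near the separable boundary}
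\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that in all local dimensions there is a nonempty open set of entangled states on which the entanglement of formation is strongly superadditive, and hence equals the entanglement cost. For two qutrits the set can be chosen to consist of bound entangled states. We also determine the entanglement cost of the Horodecki two-qutrit family on an interval next to its separability threshold. These results follow from a tensor stability theorem for small affine minorants of the entanglement entropy whose direction is a witness with no line of zeros.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The entanglement of formation was introduced by Bennett, DiVincenzo, Smolin and Wootters~\cite{BDSW}. For a state $\rho$ on $\cH_A\otimes\cH_B$, it is
\[
E_F(\rho)=\min\Bigl\{\sum_ip_i\,\cS(\phi_i):\rho=\sum_ip_i\ket{\phi_i}\bra{\phi_i}\Bigr\},
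\]
where $\cS(\phi)$ is the entanglement entropy of the unit vector $\phi$. Hayden, Horodecki and Terhal~\cite{HHT} showed that the asymptotic amount of entanglement needed to prepare a copy of $\rho$ is its regularization,
\[
E_C(\rho)=\lim_{n\to\infty}\frac1nE_F(\rho^{\otimes n}).
\]
By the work of Shor~\cite{Shor} and Hastings~\cite{Hastings}, $E_F$ is not additive. The problem is therefore to decide for which states the limit can be removed. We call $\rho$ \emph{strongly additive} if
\begin{equation}\label{eq:ssa}
E_F(\omega_{AA':BB'})\ge E_F(\rho)+E_F(\omega_{A':B'})
\end{equation}
for every finite-dimensional state $\omega$ with $\omega_{AB}=\rho$. Iterating \eqref{eq:ssa} gives
\[
E_C(\rho)=E_F(\rho),\qquad E_C(\rho\otimes\rho')=E_F(\rho)+E_C(\rho')\quad\text{for every state }\rho'.
\]

The first additivity results concerned states with special supports~\cite{VDC,MY}; see~\cite{TZBW} for a recent one. Strong additivity has now been proved for all two-qubit states~\cite{Dong,Lin}, and for all states in which one party holds a qubit, by Adesso and Fang~\cite{AF} and by Goel~\cite{Goel}. Zhen and Wang~\cite{ZW} proved it for states of rank two and for states whose support contains only vectors of Schmidt rank at most two. Fang~\cite{Fang} treated isotropic states. For channels, Zhang and Fang~\cite{ZF} obtained additivity of the Holevo information at low noise.

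When both local dimensions are at least three, these results require low rank or a special algebraic structure. To our knowledge it was not known whether the entangled states with $E_C=E_F$ have positive volume in any such dimension. We show that they do in every dimension, and that they include an open set of bound entangled two-qutrit states.

Throughout, $d_A=\dim\cH_A$ and $d_B=\dim\cH_B$ are finite and at least two, and logarithms are natural. A Hermitian operator $W$ on $\cH_A\otimes\cH_B$ is a \emph{minorant} if $\inner{\phi,W\phi}\le\cS(\phi)$ for all unit vectors $\phi$. It is \emph{tensor stable} if $W\otimes I+I\otimes W'$ is a minorant for the cut $AA':BB'$ whenever $W'$ is a minorant on a finite-dimensional pair $A'B'$. A Hermitian operator $F$ is \emph{block positive} if its quadratic form is nonnegative on product vectors. The product vectors on which the form vanishes are the \emph{zeros} of $F$. We call a block positive $F$ \emph{line-free} if no two-dimensional subspace of the form $u\otimes V$ or $U\otimes v$ consists of zeros.

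\begin{theorem}[Tensor stability]\label{thm:main}
Let $F$ be block positive and line-free. There is $\epsilon>0$ such that every minorant $W$ satisfying
\[
\norm{W+bF}\le\epsilon b\qquad\text{for some }0<b\le\epsilon
\]
is tensor stable.
\end{theorem}

Small minorants are the tangents to $E_F$ at states close to the boundary of the separable set. The theorem therefore has the following form for states.

\begin{theorem}[Additivity near the separable boundary]\label{thm:states}
Let $\rho_*$ be a positive definite separable state, and let $\mathcal N$ be the set of nonzero block positive operators $F$ with $\Tr F\rho_*=0$.
\begin{enumerate}
\item If every element of $\mathcal N$ is line-free, then all states in a neighborhood of $\rho_*$ are strongly additive.
\item If some element of $\mathcal N$ is line-free, then every neighborhood of $\rho_*$ contains a nonempty open set of entangled, strongly additive states.
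\end{enumerate}
\end{theorem}

A witness built from Hankel matrices satisfies the second hypothesis in every dimension.

\begin{corollary}[Positive volume]\label{cor:volume}
For all $d_A,d_B\ge2$ there is a nonempty open set of entangled states on $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$ that are strongly additive. In particular, $E_C=E_F$ on this set.
\end{corollary}

States with positive partial transpose (PPT) cannot be distilled~\cite{HHH98}. A generalized Choi witness gives the next result.

\begin{corollary}[Bound entangled states]\label{cor:ppt}
There is a nonempty open set of PPT entangled states on $\mathbb C^3\otimes\mathbb C^3$ that are strongly additive.
\end{corollary}

Theorem~\ref{thm:main} also applies to singular states. On $\mathbb C^3\otimes\mathbb C^3$, with indices modulo three, let $\Pi_k=\sum_j\ket{j,j+k}\bra{j,j+k}$, and let $\Phi$ be the projection onto $\sum_j\ket{j,j}$. The Horodecki states
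\[
\rho_\alpha=\frac27\,\Phi+\frac\alpha{21}\,\Pi_1+\frac{5-\alpha}{21}\,\Pi_{-1}
\]
are separable for $2\le\alpha\le3$ and PPT entangled for $3<\alpha\le4$~\cite{HHH99}. For real $x,y,z$, put $\lambda=(x+y+z)^2$, $q=x^2+y^2+z^2-xy-yz-zx$ and
\begin{equation}\label{eq:h}
h(x,y,z)=(\lambda+2q)\log(\lambda+2q)-\lambda\log\lambda-2q\log q.
\end{equation}

\begin{theorem}[Cost of the Horodecki states]\label{thm:horodecki}
There is $\alpha_0>3$ such that, for $3<\alpha<\alpha_0$, the state $\rho_\alpha$ is strongly additive and
\[
E_C(\rho_\alpha)=E_F(\rho_\alpha)=\frac1{21}\min_{0\le y\le\sqrt3}h\bigl(\sqrt2,y,\sqrt{5-\alpha}\bigr).
\]
In particular, $E_C(\rho_\alpha)\sim\frac1{56}(\alpha-3)^2\log\frac1{\alpha-3}$ as $\alpha\downarrow3$.
\end{theorem}

The constants $\epsilon$ and $\alpha_0$ come from compactness arguments, and we give no numerical values. We do not treat the whole interval $3<\alpha\le4$. The flip operator is not line-free in local dimension at least three, so Werner states in those dimensions are not covered.

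The proof studies a global minimizer $\psi$ of $\cS-\inner{W+W'}$. We first show that its marginal on $AB$ is close to a weakly entangled vector $\phi$, uniformly in $A'$, $B'$ and $W'$. We then choose operators $a=Z_A-\eta Z'_B$ that annihilate $\phi$, and pair the stationarity equation with $a^*a\psi$. Spectral calculus evaluates this pairing exactly in terms of the second variation in the direction $a\psi$. The resulting identity shows that the second variations have a negative sum unless $\psi$ is a product across $AB:A'B'$.

Pairing a stationarity equation with $\delta^*\delta x$ for a derivation $\delta$, and treating the logarithm by divided differences, is a technique of Yao~\cite{Yao1,Yao2} for sharp logarithmic Sobolev inequalities. Proposition~\ref{prop:pairing} carries it out for derivations twisted by the Schmidt coefficients of $\phi$. The second derivative of the entanglement entropy was computed by Gour and Friedland~\cite{GF}, who proved that the tensor product of two nondegenerate local minimizers is a local minimizer. Their theorem is infinitesimal, whereas the argument here has to exclude all other minimizers for an arbitrary second pair. The formulation of strong superadditivity through affine minorants is due to Audenaert and Braunstein~\cite{AB}.

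Section~\ref{sec:prelim} collects the facts on minorants and proves the pairing identity. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:open} derives Theorem~\ref{thm:states} and its corollaries, and Section~\ref{sec:horodecki} treats the Horodecki states. The scalar estimates used with the pairing identity are proved in Section~\ref{sec:scalar}.

\section{Preliminaries}\label{sec:prelim}

Inner products are linear in the second variable, and identity factors are omitted. We use standard facts on entropy and relative entropy from~\cite{Watrous}, and on trace functions and operator concavity from~\cite{Bhatia}.

\subsection{Entanglement entropy and minorants}
For a vector $Y\in\cH_1\otimes\cH_2$ with Schmidt coefficients $y_i$, put
\[
\cS(Y)=\norm Y^2\log\norm Y^2-\sum_iy_i^2\log y_i^2 .
\]
This is the extension of the entanglement entropy that is homogeneous of degree two. We identify $Y$ with its coefficient matrix. The function $s\mapsto s^2\log s^2$ is $C^1$ on $\mathbb R$, so passing to the Hermitian dilation of $Y$ shows that $\cS$ is $C^1$. At a unit vector $\psi$ with reduced states $\sigma$ on $\cH_1$ and $\tau$ on $\cH_2$, its derivative in the direction $Y$ is $-2\re\inner{Y,(\log\sigma)\psi}$. Logarithms are taken on the support.

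We call $\psi$ a \emph{contact vector} of a minorant $\Theta$ if $\norm\psi=1$ and $\inner{\psi,\Theta\psi}=\cS(\psi)$. A contact vector satisfies the stationarity equation
\begin{equation}\label{eq:EL}
\Theta\psi=-(\log\sigma)\psi=-(\log\tau)\psi .
\end{equation}
Since $E_F$ is the convex envelope of the continuous function $\cS$, we have $E_F(\rho)=\sup_W\Tr W\rho$, the supremum being over minorants. We say that $W$ \emph{supports} $\rho$ if it attains the supremum.

\begin{lemma}\label{lem:minorants}
\begin{enumerate}
\item If $W'$ is a minorant on $A'B'$, then $I_{AB}\otimes W'$ is a minorant for $AA':BB'$. Thus $0$ is tensor stable.
\item A state supported by a tensor stable minorant is strongly additive.
\item Every positive definite state $\rho$ has a unique supporting minorant $W_\rho$. It depends continuously on $\rho$, and it vanishes exactly when $\rho$ is separable.
\end{enumerate}
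\end{lemma}
\begin{proof}
For (1), measure $A$ and then $B$ in orthonormal bases. Concavity of the entropy, applied twice, gives
\[
\cS(Y)\ge\sum_{j,j'}\cS(\bra{jj'}Y)\ge\inner{Y,W'Y}.
\]
For (2), take the supremum over $W'$ in $E_F(\omega)\ge\Tr(W+W')\omega$.

For (3), a positive definite state is an interior point of the state space, so the convex function $E_F$ has a supporting affine function there. We absorb its constant term into a multiple of $I$. The vectors of an optimal decomposition of $\rho$ span the space and are contact vectors of every supporting minorant. Hence \eqref{eq:EL} determines $W_\rho$. A finite convex function is continuous at interior points and has locally bounded subgradients there, so uniqueness implies continuity. Finally, $0$ supports $\rho$ exactly when $E_F(\rho)=0$.
\end{proof}

The next inequality bounds a logarithmic form that involves both sides of the cut.

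\begin{lemma}\label{lem:log}
Let $K\ge0$ act on $\cH_1$ and $K'\ge0$ on $\cH_2$. For $Y$ in the support of $K+K'$,
\[
-\inner{Y,\log(K+K')Y}\ge\cS(Y)-\norm Y^2\log(\Tr K+\Tr K').
\]
\end{lemma}
\begin{proof}
By approximation and homogeneity we may assume that $K>0$ and $\norm Y=1$. Write $Y=\sum_iy_i\ket{ii}$. The compression of $K+K'$ to the span of the vectors $\ket{ii}$ is diagonal, with entries $K_{ii}+K'_{ii}$. The operator Jensen inequality gives
\[
\inner{Y,\log(K+K')Y}\le\sum_iy_i^2\log(K_{ii}+K'_{ii}).
\]
By concavity of the logarithm, the right side is at most $\sum_iy_i^2\log y_i^2+\log(\Tr K+\Tr K')$.
\end{proof}

\subsection{The second variation}
Fix a minorant $\Theta$ and a contact vector $\psi$. In Schmidt bases, $\psi=\sum_{i\le r}s_i\ket{ii}$ with $s_i>0$. Put $s_i=0$ for $i>r$ and $\lambda_i=s_i^2$. Matrix entries $Y_{ik}$ refer to these bases. Let $\cT$ be the space of vectors with $Y_{ik}=0$ whenever both $i>r$ and $k>r$. It contains $Z\psi$ for every operator $Z$ acting on one side of the cut. With
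\[
\ell(s,t)=\frac{s\log s-t\log t}{s-t},\qquad \ell(s,s)=1+\log s,
\]
define
\begin{equation}\label{eq:Levi}
\cL(Y)=|\inner{\psi,Y}|^2-\sum_{i,k}\ell(\lambda_i,\lambda_k)|Y_{ik}|^2-\inner{Y,\Theta Y},\qquad Y\in\cT .
\end{equation}

\begin{lemma}\label{lem:Levi}
We have $\cL(Y)\ge0$ for every $Y\in\cT$.
\end{lemma}
\begin{proof}
Put $\psi_t=\psi+tY$ for small $t\in\mathbb C$. The Schur complement of the leading $r\times r$ block of $\psi_t$ is $O(|t|^2)$. Thus all but $r$ singular values of $\psi_t$ are $O(|t|^2)$, and they contribute $o(|t|^2)$ to $\cS$. We may therefore replace $s\log s$ by a smooth function $f$ that agrees with it near $\lambda_1,\dots,\lambda_r$ and vanishes near $0$.

For $f(s)=s^n$, the coefficient of $t\bar t$ in $\Tr f(\psi_t^*\psi_t)$ is
\[
n\sum_{j=0}^{n-1}\Tr\bigl(Y^*(\psi\psi^*)^jY(\psi^*\psi)^{n-1-j}\bigr)=\sum_{i,k}(sf')^{[1]}(\lambda_i,\lambda_k)|Y_{ik}|^2,
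\]
where $[1]$ denotes the first divided difference. Polynomial approximation in $C^2$ extends the last expression to smooth $f$. For our choice of $f$, the divided difference is $1+\ell(\lambda_i,\lambda_k)$ whenever $Y_{ik}\ne0$. The coefficient of $t\bar t$ in $\norm{\psi_t}^2\log\norm{\psi_t}^2$ is $\norm Y^2+|\inner{\psi,Y}|^2$. Consequently, the average over $\arg t$ of the nonnegative quantity $\cS(\psi_t)-\inner{\psi_t,\Theta\psi_t}$ is $|t|^2\cL(Y)+o(|t|^2)$.
\end{proof}

\subsection{The pairing identity}
For $x>0$ and $0\le\varepsilon<1$, set
\[
\beta(x)=\frac{x\log x}{x-1},\qquad \kappa(x)=\frac{\beta(x)}{\sqrt x},\qquad g_\varepsilon(x)=\beta(x)-\beta(\varepsilon x).
\]
We extend these functions by their limits. Thus $\beta(0)=\kappa(0)=\kappa(\infty)=0$ and $g_\varepsilon(\infty)=\log(1/\varepsilon)$. With $x_{ik}=\lambda_i/\lambda_k$, we have
\begin{equation}\label{eq:beta}
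\begin{gathered}
\ell(\lambda_i,\lambda_k)=\log\lambda_k+\beta(x_{ik})=\log\lambda_i+\beta(1/x_{ik}),\qquad i,k\le r,\\
\beta(1/x)=\kappa(x)/\sqrt x=\beta(x)-\log x .
\end{gathered}
\end{equation}

Let $Z$ act on $\cH_1$ and $Z'$ on $\cH_2$. For $0\le\eta<1$, put $\varepsilon=\eta^2$ and
\[
a=Z-\eta Z',\qquad \tilde a=Z'^*-\eta Z^*,\qquad Y=a\psi,\qquad \tilde Y=\tilde a\psi .
\]
We attach to these operators the nonnegative quantities
\[
\cC_a=\sum_{i,k}g_\varepsilon(x_{ik})|Y_{ik}|^2,\qquad \cC_{\tilde a}=\sum_{i,k}g_\varepsilon(1/x_{ik})|\tilde Y_{ik}|^2 .
\]
Vanishing entries are omitted, so both sums are finite even when $\eta=0$. In that case we read $\eta\log\varepsilon$ as zero.

\begin{proposition}\label{prop:pairing}
With this notation,
\begin{equation}\label{eq:pairing}
\begin{aligned}
\cL(Y)+\cC_a={}&\re\sum_{i,k\le r}\kappa(\varepsilon x_{ik})Y_{ik}\tilde Y_{ki}+|\inner{\psi,Y}|^2\\
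&+\re\inner{Y,([a,\Theta]+\eta(\log\varepsilon)Z')\psi}.
\end{aligned}
\end{equation}
The same identity holds with $(a,Y,Z')$ replaced by $(\tilde a,\tilde Y,Z^*)$ outside the first sum, which is unchanged.
\end{proposition}
\begin{proof}
The operator $Z'$ acts on coefficient matrices as right multiplication by a matrix $T$. Thus
\[
Y_{ik}=s_kZ_{ik}-\eta s_iT_{ik},\qquad \overline{\tilde Y_{ki}}=s_kT_{ik}-\eta s_iZ_{ik},
\]
the second formula being needed only for $i,k\le r$. By \eqref{eq:EL}, $\Theta\psi$ is diagonal with entries $-s_i\log\lambda_i$. We claim that, whenever $i\le r$ or $k\le r$,
\begin{equation}\label{eq:entry}
\ell(\lambda_i,\lambda_k)Y_{ik}+(a\Theta\psi)_{ik}
=g_\varepsilon(x_{ik})Y_{ik}-\kappa(\varepsilon x_{ik})\overline{\tilde Y_{ki}}-\eta(\log\varepsilon)s_iT_{ik},
\end{equation}
where the term containing $\kappa$ is absent unless $i,k\le r$. If $s_i=0$ or $s_k=0$, both sides vanish. Otherwise write $x=x_{ik}$. By \eqref{eq:beta}, the left side is
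\[
s_k\beta(x)Z_{ik}-\eta s_i\beta(1/x)T_{ik}.
\]
This proves the claim when $\eta=0$. When $\eta>0$, the coefficient of $Z_{ik}$ on the right is
\[
s_k\bigl(g_\varepsilon(x)+\sqrt{\varepsilon x}\,\kappa(\varepsilon x)\bigr)=s_k\beta(x),
\]
and the coefficient of $T_{ik}$ is
\[
-\eta s_i\bigl(g_\varepsilon(x)+\beta(\varepsilon x)-\log(\varepsilon x)+\log\varepsilon\bigr)=-\eta s_i\beta(1/x).
\]
This proves \eqref{eq:entry}. Multiply it by $\overline{Y_{ik}}$, sum, and substitute $\Theta Y=a\Theta\psi-[a,\Theta]\psi$ into \eqref{eq:Levi}. Taking real parts gives \eqref{eq:pairing}. Exchanging the two sides of the cut gives the identity for $\tilde a$.
\end{proof}

The first sum in \eqref{eq:pairing} has no sign. The following estimates, proved in Section~\ref{sec:scalar}, allow us to absorb it into $\cC_a+\cC_{\tilde a}$.

\begin{lemma}\label{lem:scalar}
There are absolute constants $c_0,C_0>0$ such that, for $0\le\varepsilon\le1/100$, $0\le x\le\infty$ and $b>0$ with $b\ge\varepsilon$,
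\begin{align}
g_\varepsilon(x)&\ge c_0\min\{x,1\},\label{eq:s1}\\
\kappa(\varepsilon x)&\le\tfrac12g_\varepsilon(x)+C_0\varepsilon^{9/11},\label{eq:s2}\\
\beta(x)-\log(1+bx)&\le\tfrac32g_\varepsilon(x)+C_0\varepsilon^{9/11}.\label{eq:s3}
\end{align}
The values at $x=\infty$ are understood as limits.
\end{lemma}

\section{Tensor stability near a line-free witness}\label{sec:main}

Suppose that Theorem~\ref{thm:main} fails for $F$. Then there are numbers $b_n\downarrow0$, minorants $W_n$ on $AB$ with $W_n/b_n\to-F$, and minorants $W_n'$ on pairs $A_n'B_n'$, such that
\[
c_n=\min_{\norm\psi=1}\bigl(\cS(\psi)-\inner{\psi,(W_n+W_n')\psi}\bigr)<0 .
\]
Choose a minimizer $\psi_n$. It is a contact vector of the minorant $\Theta_n=W_n+W_n'+c_n$.

We suppress the index $n$, take $n$ large, and pass to subsequences without comment. Constants $C$ do not depend on $n$. In particular, they do not depend on $A'$, $B'$ or $W'$. Let $\sigma$, $\tau$ and $\rho$ be the reduced states of $\psi$ on $AA'$, $BB'$ and $AB$.

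For $u\ne0$, the partial matrix element $\bra uF\ket u$ is a positive operator on $\cH_B$. Since $F$ is line-free, its kernel has dimension at most one. The same holds with $A$ and $B$ exchanged. Hence, if $e\otimes f$ is a unit zero of $F$, there is $\mu>0$ such that
\begin{equation}\label{eq:gap}
\begin{aligned}
\inner{u\otimes f,F\,u\otimes f}&\ge\mu\norm u^2&&(u\perp e),\\
\inner{e\otimes v,F\,e\otimes v}&\ge\mu\norm v^2&&(v\perp f).
\end{aligned}
\end{equation}

\subsection{Localization of the minimizer}

\begin{lemma}\label{lem:local}
The state $\rho$ converges to the projection onto a zero of $F$. Let $1-\delta$ be the largest eigenvalue of $\rho$, let $\phi$ be a corresponding unit eigenvector, and let $1-m$ be the largest squared Schmidt coefficient of $\phi$. Then
\begin{equation}\label{eq:apriori}
0<\delta\le Cb^{2/3},\qquad m\le Cb^{4/3}.
\end{equation}
\end{lemma}
\begin{proof}
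Let $Z$ be a projection on $\cH_A$ with $p_Z=\norm{Z\psi}^2>0$, and let $\tau_Z$ be the normalized reduced state of $Z\psi$ on $BB'$. The projection $Z$ commutes with $\tau$ and $W'$. Pairing \eqref{eq:EL} with $Z\psi$ therefore gives
\[
p_ZD(\tau_Z\Vert\tau)+\cS(Z\psi)-\inner{Z\psi,W'Z\psi}=\inner{Z\psi,W\psi}+c\,p_Z .
\]
By Lemma~\ref{lem:minorants}(1) and $c<0$,
\begin{equation}\label{eq:filter}
0\le p_ZD(\tau_Z\Vert\tau)\le\re\Tr(\rho ZW)\le Cb\sqrt{p_Z}.
\end{equation}
Put $\Delta=\rho-\rho_A\otimes\rho_B$. Take $Z=\ket u\bra u$ for a unit vector $u$, trace out $B'$, and apply Pinsker's inequality. We obtain
\begin{equation}\label{eq:pinsker}
\norm{\bra u\Delta\ket u}\le C\sqrt b\,\inner{u,\rho_Au}^{3/4}.
\end{equation}
In particular, $\Delta\to0$. Taking $Z=I$ in \eqref{eq:filter} gives $\Tr\rho W\ge0$. Thus the limit of $\rho$ is a product state on which $F$ has expectation zero. Every product of eigenvectors in the supports of its two factors is then a zero of $F$. Since $F$ is line-free, both factors are pure. This proves the first assertion.

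Let $e_0,e_1,\dots$ be an orthonormal eigenbasis of $\rho_A$, with $e_0$ belonging to the largest eigenvalue $1-p$. Apply \eqref{eq:filter} to $Z=I-\ket{e_0}\bra{e_0}$. By \eqref{eq:gap} and the convergence of $\rho$ and $W/b$,
\[
0\le\Tr\bigl((Z\rho_A\otimes\rho_B)W\bigr)+Cb\norm\Delta\le-\tfrac12\mu bp+Cb\norm\Delta .
\]
Hence $p\le C\norm\Delta$. The same argument on Bob's side shows that $\rho_B$ is within $C\norm\Delta$ of a pure state.

We next show that $\norm\Delta\le C\sqrt b\,p^{1/4}$. This is clear if $p=0$. Otherwise put $\Delta_{jj'}=\bra{e_j}\Delta\ket{e_{j'}}$. Polarization in \eqref{eq:pinsker} gives $\norm{\Delta_{jj'}}\le C\sqrt b\,p^{3/4}$ for $j,j'\ge1$. The same bound holds for $\Delta_{00}=-\sum_{j\ge1}\Delta_{jj}$. For $j\ge1$ and $\zeta\in\{1,i\}$, the unit vector $u=\zeta\sqrt p\,e_0+\sqrt{1-p}\,e_j$ satisfies $\inner{u,\rho_Au}\le2p$. Applying \eqref{eq:pinsker} to these two vectors gives $\sqrt p\,\norm{\Delta_{0j}}\le C\sqrt b\,p^{3/4}$, as required.

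Combining the two estimates yields $\norm\Delta\le Cb^{2/3}$. Therefore $\rho$ is within $Cb^{2/3}$ of the projection onto a unit product vector $\xi$. It follows that $\delta\le Cb^{2/3}$ and
\[
m\le1-|\inner{\phi,\xi}|^2=\bigl\lVert\ket\phi\bra\phi-\ket\xi\bra\xi\bigr\rVert^2\le Cb^{4/3}.
\]
Finally, if $\delta=0$, then $\psi=\phi\otimes\phi'$ and $\cS(\psi)=\cS(\phi)+\cS(\phi')$. Since $W$ and $W'$ are minorants, this contradicts $c<0$.
\end{proof}

\subsection{Annihilators of the leading eigenvector}
Write
\[
\rho=(1-\delta)\ket\phi\bra\phi+\delta\omega,\qquad \phi=\sum_{j\ge0}\sqrt{\nu_j}\,\ket{jj},\qquad \nu_0=1-m .
\]
Here $\omega$ is a state with $\omega\phi=0$, and the local bases are Schmidt bases of $\phi$. Put $Q_A=I-\ket0\bra0_A$, $Q_B=I-\ket0\bra0_B$ and $w=\Tr\omega Q_AQ_B$. Since $\omega\phi=0$,
\begin{equation}\label{eq:omega00}
\bra{00}\omega\ket{00}\le m .
\end{equation}
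With $\eta_j=\sqrt{\nu_j/\nu_0}$, define
\[
\begin{aligned}
a_j&=\ket0\bra j_A-\eta_j\ket j\bra0_B&&(1\le j<d_A),\\
\tilde a_j&=\ket0\bra j_B-\eta_j\ket j\bra0_A&&(1\le j<d_B).
\end{aligned}
\]
For $j\ge\min\{d_A,d_B\}$ we set $\eta_j=0$ and omit the second term. Let $\mathcal A$ be this family of operators. Each $a\in\mathcal A$ annihilates $\phi$, so
\begin{equation}\label{eq:reduce}
\inner{a\psi,M\psi}=\delta\Tr(\omega a^*M)\qquad\text{for every operator $M$ on $AB$.}
\end{equation}
In particular, $\norm{a\psi}^2\le4\delta$. Proposition~\ref{prop:pairing} applies to each pair $a_j,\tilde a_j$, with $Z=\ket0\bra j_A$ and $Z'=\ket j\bra0_B$, a missing operator being taken as zero. Moreover, $[a,\Theta]=[a,W]$. By \eqref{eq:apriori}, the parameters $\varepsilon_j=\eta_j^2$ satisfy
\begin{equation}\label{eq:small}
\varepsilon_j\le2m\le b,\qquad \varepsilon_j^{9/11}\le Cm^{9/11}\le Cb^{12/11}.
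\end{equation}
Set
\[
\cD=\sum_{a\in\mathcal A}\bigl(\cL(a\psi)+\cC_a\bigr).
\]
Every summand is nonnegative by Lemma~\ref{lem:Levi}.

\begin{lemma}\label{lem:sum}
We have
\[
\tfrac12\cD\le\delta\re\sum_{a\in\mathcal A}\Tr\bigl(\omega a^*[a,W]\bigr)+C\delta^2w+o(b\delta).
\]
\end{lemma}
\begin{proof}
Add the identities of Proposition~\ref{prop:pairing}. For $Y=a_j\psi$ and $\tilde Y=\tilde a_j\psi$, estimates \eqref{eq:s2} and \eqref{eq:small} give
\[
2\sum_{i,k\le r}\kappa(\varepsilon_jx_{ik})|Y_{ik}\tilde Y_{ki}|
\le\sum_{i,k\le r}\kappa(\varepsilon_jx_{ik})\bigl(|Y_{ik}|^2+|\tilde Y_{ki}|^2\bigr)
\le\tfrac12(\cC_{a_j}+\cC_{\tilde a_j})+o(b\delta).
\]
These terms therefore contribute at most $\frac12\cD+o(b\delta)$.

Next, $a_j^*Z'=\ket{jj}\bra{00}-\eta_j\ket0\bra0_B$. By \eqref{eq:omega00} and \eqref{eq:reduce},
\[
|\eta_j\log\varepsilon_j|\,|\inner{a_j\psi,Z'\psi}|\le C|\eta_j\log\varepsilon_j|\sqrt m\,\delta\le Cm^{9/11}\delta=o(b\delta).
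\]
Finally, $\inner{\psi,a_j\psi}=\delta\Tr\omega a_j$, and positivity of $\omega$ gives
\[
|\Tr\omega a_j|\le\eta_j+\sum_{j'\ge0}|\bra{jj'}\omega\ket{0j'}|\le C(\sqrt m+\sqrt w).
\]
Thus $|\inner{\psi,a_j\psi}|^2\le C\delta^2w+o(b\delta)$. The terms for $\tilde a_j$ are estimated in the same way, and the commutator terms are given by \eqref{eq:reduce}.
\end{proof}

We now control the part of $\omega$ on which both parties leave the level $0$.

\begin{lemma}\label{lem:w}
We have $\delta w\le C\cD+C\sqrt b\,\delta$.
\end{lemma}
\begin{proof}
Let $Y=a_j\psi$, and consider $N=b\sigma+\tau$, whose support is $\cT$. By \eqref{eq:Levi}, \eqref{eq:beta}, \eqref{eq:s3} and \eqref{eq:small},
\begin{equation}\label{eq:upper}
\begin{aligned}
\inner{Y,(-\log N-\Theta)Y}
&\le\cL(Y)+\sum_{i,k}\bigl(\beta(x_{ik})-\log(1+bx_{ik})\bigr)|Y_{ik}|^2\\
&\le\cL(Y)+\tfrac32\cC_{a_j}+Cb\delta .
\end{aligned}
\end{equation}
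For a lower bound, put $Q=Q_B$, $P=I-Q$ and $\theta=\sqrt b$. Then
\[
\tau\le\frac{P\tau P}{1-\theta}+\frac{Q\tau Q}{\theta},\qquad \Tr Q\tau\le m+\delta\le Cb^{2/3}.
\]
Use operator monotonicity of the logarithm to replace $\tau$ by this block diagonal upper bound. Then apply Lemma~\ref{lem:log} to $PY$ and $QY$ separately. This gives
\[
\begin{aligned}
-\inner{Y,(\log N)Y}\ge{}&\cS(PY)-\norm{PY}^2\log\Bigl(b+\frac1{1-\theta}\Bigr)\\
&+\cS(QY)-\norm{QY}^2\log\bigl(b+Cb^{1/6}\bigr).
\end{aligned}
\]
Since $W'$ commutes with $Q$, Lemma~\ref{lem:minorants}(1) gives $\cS(PY)+\cS(QY)\ge\inner{Y,W'Y}$. Also $\Theta\le W'+Cb$, and the last logarithm is at most $-1$ for large $n$. Therefore
\[
\inner{Y,(-\log N-\Theta)Y}\ge\norm{QY}^2-C\sqrt b\,\delta .
\]
Together with \eqref{eq:upper}, this yields $\sum_j\norm{Q_Ba_j\psi}^2\le\frac32\cD+C\sqrt b\,\delta$. By \eqref{eq:reduce}, the left side is at least $\delta(w-C\sqrt m)$. The lemma follows.
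\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:w} and \eqref{eq:apriori},
\[
\delta^2w\le Cb^{2/3}\cD+Cb^{7/6}\delta .
\]
Lemma~\ref{lem:sum} therefore gives
\begin{equation}\label{eq:final}
0\le\frac{\cD}{4b\delta}\le\re\sum_{a\in\mathcal A}\Tr\bigl(\omega a^*[a,W/b]\bigr)+o(1).
\end{equation}
In particular, $\cD\le Cb\delta$, and Lemma~\ref{lem:w} shows that $w\to0$.

Consider $\inner{a_j\psi,\tilde a_{j'}\psi}$ in the Schmidt bases of $\psi$. By \eqref{eq:s1}, the entries of $a_j\psi$ with $x_{ik}\ge1$ have total squared modulus at most $\cD/c_0$. The same holds for the entries of $\tilde a_{j'}\psi$ with $x_{ik}<1$. The Cauchy--Schwarz inequality and \eqref{eq:reduce} give
\begin{equation}\label{eq:cross}
|\Tr(\omega a_j^*\tilde a_{j'})|=\delta^{-1}|\inner{a_j\psi,\tilde a_{j'}\psi}|\le C\sqrt{\cD/\delta}\longrightarrow0 .
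\end{equation}

We may assume that the Schmidt bases of $\phi$ converge and that $\omega\to\omega_\infty$. In the limiting bases, $\ket{00}$ is a zero of $F$, while $a_j\to\ket0\bra j_A$ and $\tilde a_j\to\ket0\bra j_B$. By \eqref{eq:omega00} and $w\to0$, the state $\omega_\infty$ is supported on the span of the vectors $\ket{j0}$ and $\ket{0j'}$ with $j,j'\ge1$. By \eqref{eq:cross}, $\bra{0j'}\omega_\infty\ket{j0}=0$. Hence
\[
\omega_\infty=\omega_A\otimes\ket0\bra0+\ket0\bra0\otimes\omega_B,
\]
where $\omega_A,\omega_B\ge0$ are supported on $\ket0^\perp$ and $\Tr\omega_A+\Tr\omega_B=1$. For the limiting operators,
\[
\omega_\infty\sum_aa^*a=\omega_\infty(Q_A+Q_B)=\omega_\infty,\qquad \sum_aa\omega_\infty a^*=\ket{00}\bra{00}.
\]
The right side of \eqref{eq:final} thus converges to
\[
-\Tr\omega_\infty F+\bra{00}F\ket{00}=-\Tr\omega_\infty F\le-\mu,
\]
by \eqref{eq:gap}. This contradicts \eqref{eq:final} and proves the theorem.
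\end{proof}

\begin{remark}[The role of the hypothesis]
Line-freeness is used in Lemma~\ref{lem:local} and in the last inequality above. If $U\otimes v$ consists of zeros, Alice can entangle $U$ with $A'$ without changing the expectation of $F$. The marginal on $AB$ then need not be nearly pure. We do not know whether the hypothesis can be removed.
\end{remark}

\section{Open sets of strongly additive states}\label{sec:open}

\subsection{From minorants to states}

\begin{proof}[Proof of Theorem~\ref{thm:states}]
For (1), suppose that states $\rho_n\to\rho_*$ are not strongly additive. By Lemma~\ref{lem:minorants}, the numbers $b_n=\norm{W_{\rho_n}}$ are positive and tend to zero. Along a subsequence, $-W_{\rho_n}/b_n$ converges to an operator $F$ of norm one. Minorants are nonpositive on product vectors, so $F$ is block positive. Moreover,
\[
0\le\Tr F\rho_*=-\lim_nE_F(\rho_n)/b_n\le0 .
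\]
Thus $F\in\mathcal N$ is line-free. By Theorem~\ref{thm:main}, $W_{\rho_n}$ is tensor stable for large $n$. This contradicts Lemma~\ref{lem:minorants}(2).

For (2), let $F\in\mathcal N$ be line-free. For $t>0$, let $\rho_t$ minimize
\[
E_F(\rho)+t\Tr F\rho+\frac t2\norm{\rho-\rho_*}_2^2
\]
over all states. The value at $\rho_*$ is zero, so
\begin{equation}\label{eq:prox}
\frac{E_F(\rho_t)}t+\frac12\norm{\rho_t-\rho_*}_2^2\le-\Tr F\rho_t .
\end{equation}
It follows that $E_F(\rho_t)=O(t)$, so every limit point of $\rho_t$ as $t\downarrow0$ is separable. Since $F$ is block positive, \eqref{eq:prox} now shows that $\rho_t\to\rho_*$ and $E_F(\rho_t)=o(t)$. For small $t$ the minimizer is positive definite, and its optimality condition reads
\[
W_{\rho_t}=-t(F+\rho_t-\rho_*)+\gamma_tI
\]
for a real number $\gamma_t$. Taking the trace against $\rho_t$ gives $\gamma_t=o(t)$. Hence $W_{\rho_t}/t\to-F$.

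Let $\epsilon<\norm F$ be as in Theorem~\ref{thm:main}, and fix a small $t\le\epsilon$. By continuity of $\rho\mapsto W_\rho$, we have $\norm{W_\rho+tF}<\epsilon t$ on a neighborhood of $\rho_t$. There $W_\rho$ is nonzero and tensor stable. These states are entangled and strongly additive by Lemma~\ref{lem:minorants}.
\end{proof}

\subsection{Hankel witnesses}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
Let $P$ be the projection onto the orthogonal complement of the Hankel matrices in $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$, and let $F$ be its partial transpose. Then
\[
\inner{u\otimes v,F\,u\otimes v}=\norm{P(u\otimes\bar v)}^2 .
\]
Thus $F$ is block positive, and $u\otimes v$ is a zero exactly when
\[
u_{j+1}\bar v_k=u_j\bar v_{k+1},\qquad 0\le j\le d_A-2,\quad 0\le k\le d_B-2 .
\]
Given $u\ne0$, choose $j$ with $(u_j,u_{j+1})\ne(0,0)$. The corresponding $d_B-1$ equations for $\bar v$ are independent. The same argument applies with $u$ and $v$ exchanged, so $F$ is line-free.

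For each $t\in\mathbb C$, the vector with entries $t^j\bar t^{\,k}$ is a zero. These vectors span the whole space, because the functions $t^j\bar t^{\,k}$ are linearly independent. A mixture of a spanning finite subset is a positive definite separable state $\rho_*$ with $\Tr F\rho_*=0$. Apply Theorem~\ref{thm:states}(2).
\end{proof}

\subsection{Generalized Choi witnesses}
We use the following theorem of Cho, Kye and Lee~\cite{CKL}. If $t_0,t_1,t_2\ge0$, $t_0\le1$, $t_0+t_1+t_2\ge2$ and $t_1t_2\ge(1-t_0)^2$, then
\begin{equation}\label{eq:CKL}
F[t_0,t_1,t_2]=(t_0+1)\Pi_0+t_1\Pi_1+t_2\Pi_{-1}-3\Phi
\end{equation}
is block positive. Ha and Kye~\cite{HK} used these witnesses to construct boundary separable states in the interior of the PPT states. We need one such state.

Let $\mathbb T$ be the group of operators $U\otimes\bar U$ with $U$ a diagonal unitary. Averaging a matrix over $\mathbb T$ keeps its block on the span of the vectors $\ket{j,j}$ and its diagonal, and removes all other entries.

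\begin{proof}[Proof of Corollary~\ref{cor:ppt}]
Take $F=3F[\frac13,\frac13,\frac43]=4\Pi_0+\Pi_1+4\Pi_{-1}-9\Phi$. For $u\ne0$, the operator $\bra uF\ket u$ is a positive definite diagonal matrix minus a matrix of rank one. Its kernel therefore has dimension at most one. The same is true on the other side, so $F$ is line-free.

Averaging over $\mathbb T$ turns the rank-one operator of $(1,1,1)\otimes(1,1,1)$ into $3\Phi+\Pi_1+\Pi_{-1}$. Doing the same for $(\sqrt2,1,0)\otimes(1,\sqrt2,0)$ and its two simultaneous cyclic shifts, and adding the results, gives $2\Pi_0+6\Phi+4\Pi_1+\Pi_{-1}$. Hence
\[
\rho_*=\frac1{36}\bigl(2\Pi_0+9\Phi+5\Pi_1+2\Pi_{-1}\bigr)
\]
is a positive definite separable state, and $36\Tr F\rho_*=-55+16+15+24=0$. The partial transpose of $36\rho_*$ is a direct sum of three scalars equal to $5$ and three copies of $\left(\begin{smallmatrix}5&3\\3&2\end{smallmatrix}\right)$. It is positive definite, so all states near $\rho_*$ are PPT. Apply Theorem~\ref{thm:states}(2).
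\end{proof}

\section{The Horodecki states}\label{sec:horodecki}

We use the block positive operator
\begin{equation}\label{eq:FH}
F=F[1,0,1]+(\Pi_0-\Phi)=3(\Pi_0-\Phi)+\Pi_{-1}-\Phi .
\end{equation}
A zero $u\otimes v$ is a zero of both summands. Hence $u_jv_j=t$ does not depend on $j$, and $\sum_j|u_jv_{j-1}|^2=3|t|^2$. If $t\ne0$, the arithmetic--geometric mean inequality shows that all $|u_j|$ are equal. If $t=0$, then $u\otimes v$ is a multiple of some $\ket{j,j+1}$. Up to scalars, the zeros are therefore the three vectors $\ket{j,j+1}$ and the $\mathbb T$-orbit of $e\otimes e$, where $e=(1,1,1)/\sqrt3$. Each factor of a zero determines the other up to a scalar, so $F$ is line-free.

\subsection{The decomposition and its tangent}
The circulant matrix
\[
X(x,y,z)=\sum_j\bigl(x\ket{j,j}+y\ket{j,j+1}+z\ket{j,j-1}\bigr)
\]
has squared singular values $\lambda,q,q$. Thus $\cS(X(x,y,z))=h(x,y,z)$, with $h$ as in \eqref{eq:h}. For $\alpha>3$, put $x=\sqrt2$ and $z=\sqrt{5-\alpha}$. Let $y\in[0,\sqrt3]$ minimize $h(x,y,z)$, and write $X=X(x,y,z)$. The $\mathbb T$-average of $\ket X\bra X/21$ is $\rho_\alpha-\frac{\alpha-y^2}{21}\Pi_1$. Since $\Pi_1$ is a sum of product projections,
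\begin{equation}\label{eq:upperH}
E_F(\rho_\alpha)\le h(x,y,z)/21 .
\end{equation}

Let $\alpha\downarrow3$. The only zero of $h(\sqrt2,\cdot,\sqrt2)$ in $[0,\sqrt3]$ is $\sqrt2$. Hence $y\to\sqrt2$, $q\to0$, and $\partial_yh=0$ for $\alpha$ close to $3$. With $\Lambda=\log((\lambda+2q)/q)$, we have
\[
\partial_xh=2\Lambda(2x-y-z)+O(q),
\]
and similarly for $y$ and $z$. It follows that $2y-x-z=O(q)$. Since $4q=3(x-z)^2+(2y-x-z)^2$, we obtain
\begin{equation}\label{eq:asymp}
q\sim\tfrac34(x-z)^2\sim\tfrac3{32}(\alpha-3)^2,\qquad \partial_xh\sim-\partial_zh\sim3\Lambda(x-z).
\end{equation}
Define
\[
s=\frac{\partial_xh}{6x},\qquad b=-\frac{\partial_zh}{6z},\qquad W=s\Phi-b\Pi_{-1}-3b(\Pi_0-\Phi).
\]
By \eqref{eq:asymp}, $b>0$ for $\alpha$ close to $3$, and $b\to0$, $s/b\to1$ and $W/b\to-F$.

Put $G(Y)=\cS(Y)-\inner{Y,WY}$. We have $\inner{X,WX}=3sx^2-3bz^2$, so the derivatives of $G$ at $X$ along real circulant matrices vanish. The gradient of $G$ at $X$ is itself a real circulant matrix. Hence $X$ is a critical point of $G$, and $G(X)=0$ by homogeneity. In particular,
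\begin{equation}\label{eq:tight}
\Tr W\rho_\alpha=\frac{3sx^2-3bz^2}{21}=\frac{h(x,y,z)}{21}.
\end{equation}

\subsection{The tangent is a minorant}

\begin{proposition}\label{prop:valid}
For $\alpha>3$ sufficiently close to $3$, the operator $W$ is a minorant.
\end{proposition}
\begin{proof}
Otherwise there are unit vectors $\phi$ with $G(\phi)<0$ along a sequence $\alpha\downarrow3$. Then $\cS(\phi)\to0$ and $\inner{\phi,W\phi}>0$, so a subsequence converges to a zero of $F$. The function $G$ is invariant under phases, under $\mathbb T$ and under simultaneous cyclic shifts. We may therefore assume that the limit is $\ket{0,1}$ or $e\otimes e$.

\smallskip\noindent\textbf{Case 1: the limit is $\ket{0,1}$.}
The Cauchy--Schwarz inequality gives
\[
|\phi_{00}+\phi_{11}+\phi_{22}|^2\le\tfrac{21}{10}\bigl(|\phi_{00}|^2+|\phi_{11}|^2\bigr)+21|\phi_{22}|^2 .
\]
Since $s/b\to1$ and $\frac43\cdot\frac{21}{10}<3$, we eventually have
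\[
\inner{\phi,W\phi}\le b\bigl(30|\phi_{22}|^2-|\phi_{02}|^2\bigr).
\]
The entropy of a unit vector is at least $1-\Tr(\phi^*\phi)^2$, which is twice the sum of the squared moduli of its $2\times2$ minors. Hence $\cS(\phi)\ge2|\phi_{01}\phi_{22}-\phi_{02}\phi_{21}|^2$, and
\[
|\phi_{22}|^2\le C\cS(\phi)+o(1)|\phi_{02}|^2 .
\]
Thus $\inner{\phi,W\phi}\le Cb\,\cS(\phi)\le\cS(\phi)$ eventually, a contradiction.

\smallskip\noindent\textbf{Case 2: the limit is $e\otimes e$.}
For $u,v\in e^\perp$ and $\xi\in e^\perp\otimes e^\perp$, put
\[
\Psi(u,v,\xi)=(R_u\otimes R_v)(e\otimes e+\xi),\qquad R_u=\exp\bigl(\ket u\bra e-\ket e\bra u\bigr).
\]
These are local coordinates for vectors near $e\otimes e$, up to scalars. The tangent space to the $\mathbb T$-orbit consists of the directions $(u,-u,0)$ with $u$ purely imaginary. Let $V$ be the complementary real subspace given by $\im u=\im v$. By the inverse function theorem, we can apply an element of $\mathbb T$ and a scalar so that $\phi$ becomes the image under $\Psi$ of a point of $V$ tending to $0$. Also, $X$ is a multiple of $\Psi(0,0,\xi_\alpha)$ with $\xi_\alpha\to0$. This is a critical point of $G\circ\Psi$ with value zero. It therefore suffices to show that $G\circ\Psi$ is convex on a fixed ball of $V$ about $0$ when $\alpha$ is close to $3$.

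The operators $R_u$ are unitary, so
\[
\cS(\Psi)=(1+\norm\xi^2)\log(1+\norm\xi^2)-\Tr(\xi^*\xi\log\xi^*\xi).
\]
The first term is convex in $\xi$. The function $t\mapsto-t^2\log t^2-t^2$ is convex near $0$. Applying it to the Hermitian dilation of $\xi$ shows that $\cS(\Psi)-\norm\xi^2$ is convex near $0$.

Next we determine the kernel of the Hessian of the nonnegative function $\inner{\Psi,F\Psi}$ at $0$, in the variables $u,v$. We may compute with the product vectors $(\exp u_j)_j\otimes(\exp v_j)_j$, where $\sum_ju_j=\sum_jv_j=0$. A direction in the kernel must lie in the kernel for both summands in \eqref{eq:FH}. The summand $\Pi_0-\Phi$ has quadratic part $\sum_j|u_j+v_j|^2$, which forces $v=-u$. For $v=-u$, the form of $F$ equals
\[
\sum_j\exp\bigl(2\re(u_j-u_{j-1})\bigr)-3,
\]
whose quadratic part vanishes only if $\re u=0$. The kernel is thus the tangent space to the orbit, and the Hessian is positive definite on $V\cap\{\xi=0\}$.

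Since $W/b\to-F$, it follows that on a fixed ball of $V$ the Hessian of $-\inner{\Psi,W\Psi}$ in a direction $(\dot u,\dot v,\dot\xi)\in V$ is at least $-Cb\norm{\dot\xi}^2$. Once $Cb\le2$, the function $\norm\xi^2-\inner{\Psi,W\Psi}$ is convex on this ball. Adding $\cS(\Psi)-\norm\xi^2$ proves that $G\circ\Psi$ is convex, which gives the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horodecki}]
By Proposition~\ref{prop:valid}, \eqref{eq:upperH} and \eqref{eq:tight}, the minorant $W$ supports $\rho_\alpha$, and $E_F(\rho_\alpha)=h(x,y,z)/21$. Since $b\to0$ and $W/b\to-F$, Theorem~\ref{thm:main} shows that $W$ is tensor stable for $\alpha$ close to $3$. Lemma~\ref{lem:minorants}(2) gives strong additivity, and hence $E_C(\rho_\alpha)=E_F(\rho_\alpha)$. Finally, $h\sim2q\log(1/q)$, so \eqref{eq:asymp} gives the asymptotic formula.
\end{proof}

\section{Scalar estimates}\label{sec:scalar}

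\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
We may assume that $0<x<\infty$, since the endpoints follow by taking limits. The representation
\[
\beta(x)=\int_0^\infty\frac{x\,\mathrm dt}{(x+t)(1+t)}
\]
shows that $\beta$ is increasing and concave. Hence
\begin{equation}\label{eq:linear}
g_\varepsilon(x)\ge\beta'(100)(1-\varepsilon)x\ge c_0x,\qquad 0<x\le100,
\end{equation}
with $c_0=\beta'(100)/2>0$. The function $t\mapsto\beta(\exp t)=\frac t2+\frac t2\coth\frac t2$ is convex, so $g_\varepsilon$ is nondecreasing. This proves \eqref{eq:s1}.

We have $\kappa(\exp 2t)=t/\sinh t$. Therefore $\kappa\le1$ and $\kappa(y)\le Cy^{9/20}$ for all $y>0$. If $x\ge100$, then
\[
g_\varepsilon(x)\ge\beta(100)-\beta(1)>2,
\]
and \eqref{eq:s2} follows from $\kappa\le1$. If $x\le100$, Young's inequality and \eqref{eq:linear} give
\[
\kappa(\varepsilon x)\le C(\varepsilon x)^{9/20}\le\tfrac12c_0x+C_0\varepsilon^{9/11}\le\tfrac12g_\varepsilon(x)+C_0\varepsilon^{9/11}.
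\]
This proves \eqref{eq:s2}.

For $y\le1$ we have $\beta(y)=\sqrt y\,\kappa(y)\le\kappa(y)$. For $y\ge1$, \eqref{eq:beta} gives $\beta(y)\le\log y+\kappa(y)$. Thus $\beta(y)\le\log(1+y)+\kappa(y)$ for all $y\ge0$. Since $b\ge\varepsilon$,
\[
\beta(x)-\log(1+bx)\le g_\varepsilon(x)+\beta(\varepsilon x)-\log(1+\varepsilon x)\le g_\varepsilon(x)+\kappa(\varepsilon x).
\]
Now \eqref{eq:s3} follows from \eqref{eq:s2}.
\end{proof}

\end{document}
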